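\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[text={6in,9in},centering]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\IP}[2]{\langle #1 , #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\title[Rotating Type I singularities]{Rotating Type I singularities for the curve diffusion and surface diffusion flows}
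\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Type I singularities of the curve diffusion flow, the $H^{-1}$-gradient flow of length for immersed plane curves.
Chou's conjecture predicts that every such singularity is modelled on a homothetically shrinking curve.
We show that this is false.
In each regular homotopy class we find infinitely many closed curves which contract to a point at the Type I rate while turning through an infinite angle, and the rates of rotation that occur are dense in $\R$.
The construction follows the dissipation density along the curve and reduces the problem to a balance law for a hexagon.
We deduce that in every dimension the surface diffusion flow of closed hypersurfaces has Type I singularities whose blowups are neither unique nor homothetic.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth closed curve $\gamma_0$ immersed in the plane, and write $s$ for arclength, $\nu$ for the unit normal and $k$ for the curvature.
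The curve diffusion flow starting at $\gamma_0$ is the family of immersions $\gamma:S^1\times[0,T)\rightarrow\R^2$ with
\begin{equation}
\IP{\partial_t\gamma}{\nu} = -k_{ss},\qquad \gamma(\cdot,0)=\gamma_0.
\tag{CD}\label{CD}
\end{equation}
This is the steepest descent flow for length in $H^{-1}$.
It is the case $n=1$ of the surface diffusion flow
\begin{equation}
\IP{\partial_t f}{\nu} = -\Delta H
\tag{SD}\label{SD}
\end{equation}
of hypersurfaces $f:M^n\times[0,T)\rightarrow\R^{n+1}$ with mean curvature $H$.
Section 2 fixes our conventions.

The flow originates in Mullins' model for the transport of atoms along the surface of a heated solid \cite{M57}.
Escher, Mayer and Simonett \cite{EMS98} proved local existence for closed immersed initial data.
The maximal time $T$ can be finite \cite{C03,P96}, and the curvature must then grow at a definite rate.

\begin{thm}[\cite{C03,DKS02}]
If a closed solution of \eqref{CD} has finite maximal time $T$, then $\int k^2\,ds\ge c\,(T-t)^{-1/4}$ for a constant $c>0$.
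\end{thm}

The singularity is of \emph{Type I} if this rate is attained, that is, if
\begin{equation}
\int k^2\,ds\le C\,(T-t)^{-1/4}.
\label{EQtypeI}
\end{equation}
By a \emph{blowup} we mean a smooth limit of the curves $(T-t_l)^{-1/4}(\gamma(\cdot,t_l)-x_l)$, where $t_l\nearrow T$ and the $x_l$ are arbitrary points.

The basic example is the lemniscate of Bernoulli, which shrinks homothetically \cite{E15}.
In general $(T-t)^{1/4}z$ solves \eqref{CD} precisely when the curve $z$ satisfies
\begin{equation}
4k_{ss} = \IP{z}{\nu}.
\label{EQshrinker}
\end{equation}
The following conjecture, attributed to Chou \cite{C03} (see also \cite{E15,W22}), asserts that these solutions account for all Type I behaviour.

\begin{conj}[Chou]
If a closed solution of \eqref{CD} has $T<\infty$ and satisfies \eqref{EQtypeI}, then parabolic rescaling about the final time yields a solution of \eqref{EQshrinker}.
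\end{conj}

There are good reasons to expect this.
The analogous statement for mean curvature flow follows from Huisken's monotonicity formula \cite{H90}.
Curves that rotate as they shrink do exist for the curve shortening flow \cite{H12}, but the same formula prevents any of them, circles aside, from being closed.
At fourth order, McCoy and Wheeler \cite{MW16} showed that the locally constrained Willmore flow with small energy ends in a round point, whichever blowup sequence is used.
For \eqref{CD} itself, the shrinking closed solitons known to us are the lemniscate and the epicyclic curves of Andrews and Wheeler \cite{AW26}.
They all have reflection symmetries, and they all move by homotheties.

Our main result is that the conjecture fails, in every regular homotopy class.
We identify $\R^2$ with $\C$.

\begin{thm}
\label{Tmain}
Let $m\in\Z$ and let $I\subset\R$ be a non-empty open interval.
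There are infinitely many pairwise non-similar smooth closed immersed curves $z$ of rotation number $m$, each with a number $\omega\in I\setminus\{0\}$, such that
\begin{equation}
\gamma(\cdot,t) = (T-t)^{(1-i\omega)/4}\,z
\label{EQsoliton}
\end{equation}
solves \eqref{CD}.
Each of these flows satisfies \eqref{EQtypeI}.
Its blowups about the origin are the curves $e^{i\phi}z$, $\phi\in\R$, and none of its blowups solves \eqref{EQshrinker}.
\end{thm}

\begin{rmk}
A quantity that is invariant under parabolic rescaling and under rotation about the singular point is constant along \eqref{EQsoliton}.
Hence \eqref{CD} has no monotonicity formula like Huisken's in which equality holds only for homothetic solutions.
\end{rmk}

For surfaces, recent work of Wheeler \cite{W26} treats pinchoff under \eqref{SD}.
The curves of Theorem \ref{Tmain} produce singularities of a different kind, in all dimensions.

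\begin{thm}
\label{Tsd}
Let $n\ge2$, and let $z$ be one of the curves in Theorem \ref{Tmain}.
There is a smooth family of immersions $f:S^1\times S^{n-1}\times[0,T)\rightarrow\R^{n+1}$ solving \eqref{SD}, with $T<\infty$, whose second fundamental form satisfies
\[
C^{-1}(T-t)^{-1/4}\le \max|A|\le C\,(T-t)^{-1/4},
\]
and which collapses onto a round $(n-1)$-sphere as $t\nearrow T$.
At each point of this sphere the blowups are exactly the cylinders $e^{i\phi}z\times\R^{n-1}$, $\phi\in\R$, in suitable coordinates.
None of them shrinks homothetically.
\end{thm}

All of our examples have self-intersections, and we make no claim about their stability.
We also leave open whether every Type I blowup is the profile of a solution \eqref{EQsoliton} for some $\omega$.

McCoy and Wheeler \cite{MW16} showed that a singularity can be read off from the size of the Euler-Lagrange operator.
They bound this operator from below, so that the energy identity limits the lifespan before any blowup is taken.
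Blatt \cite{B18} observed that such bounds come from testing against the generator of dilations.
For \eqref{CD} this test bounds the dissipation $\int k_s^2\,ds$ from below on curves of zero signed area.
It also shows that a closed soliton other than a circle has zero area and shrinks at a rate equal to its mean dissipation (Lemma \ref{LMdiss}).
The test does not detect rotation, however.
In \cite{MW16} the blowup is then identified using a monotone scale invariant energy, and it is this step which has no counterpart for \eqref{CD}.

We look for solitons whose dissipation lies far above the lower bound, and we follow the density $k_s^2$ along the curve instead of integrating it.
In this regime the curve is close to a clothoid near each inflection point.
Between inflection points it winds into a tight coil with exponentially many turns.
A corrected form of the dissipation density is almost constant along each coil and determines its number of turns.
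Across an inflection point it jumps by an explicit amount, to which both dilation and rotation contribute.
Because the number of turns is so large, the direction at the end of a coil can be prescribed almost freely.
Closing the curve then becomes a problem about the polygon formed by the centres of the coils.
We solve this problem with a hexagon and conclude by a degree argument.
The estimates along the coils are an instance of classical averaging, and no numerical computation is involved.

The plan of the paper is the following.
Section 2 contains notation, the dissipation estimate and the equation for the profile $z$.
In Section 3 we describe the profile between consecutive inflection points; the main result there is Theorem \ref{Tarc}.
Section 4 joins six such arcs into a closed curve.
Section 5 identifies the blowups and completes the proofs of Theorems \ref{Tmain} and \ref{Tsd}.
Two standard facts are proved in Appendix A.

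\section{Preliminaries}

For a curve $z$ in $\C$ parametrised by arclength we write
\[
\tau = z' = e^{i\theta},\qquad \nu = i\tau,\qquad k=\theta',
\]
so that $\IP{w}{\nu}=\im(w\bar\tau)$ for $w\in\C$.
If $z$ is closed, it has length $L$, signed area $\SA=-\frac12\int\IP{z}{\nu}\,ds$ and rotation number $\frac1{2\pi}\int k\,ds$.
For hypersurfaces the sign of $H$ is fixed by $\Delta f=H\nu$.
Along \eqref{CD} we have
\begin{equation}
\frac{dL}{dt} = -\int k_s^2\,ds,\qquad \frac{d\SA}{dt}=0.
\label{EQenergy}
\end{equation}

The next lemma is the form that the estimates of \cite{B18,MW16} take for curves; compare \cite{C03,E15}.
It tells us where to look for closed solitons.

\begin{lem}
\label{LMdiss}
Let $z$ be a closed immersed curve.
\begin{enumerate}
\item[(i)] If $\SA=0$, then $L^3\int k_s^2\,ds\ge16\pi^2$, and the flow starting at $z$ has $T\le L^4/(64\pi^2)$.
\item[(ii)] If $k_{ss}=\IP{\alpha z+w}{\nu}$ with $\alpha,w\in\C$, then $\int k_s^2\,ds=L\re\alpha$.
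Unless $z$ covers a circle, $\re\alpha>0$ and $\SA=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $k\nu=\tau'$, integration by parts gives
\begin{equation}
-\int k\IP{\alpha z+w}{\nu}\,ds = L\re\alpha\qquad\text{for all }\alpha,w\in\C.
\label{EQtest}
\end{equation}
For (i) take $\alpha=1$ and $w=-z(0)$, so that $|z+w|\le L/2$.
As $\SA=0$, we may subtract from $k$ its mean.
Wirtinger's inequality then yields $L\le\frac1{4\pi}L^{5/2}\vn{k_s}_{L^2}$, and \eqref{EQenergy} gives $\frac{d}{dt}L^4\le-64\pi^2$.
The identity in (ii) is \eqref{EQtest}.
Finally, $0=\int k_{ss}\,ds=-2\SA\re\alpha$.
\end{proof}

After a translation, a closed soliton other than a circle thus solves
\begin{equation}
k'' = \eps\im(\mu z\bar\tau),\qquad \mu=1-i\omega,
\tag{P}\label{P}
\end{equation}
for some $\eps>0$ and $\omega\in\R$.
We regard \eqref{P}, together with $z'=e^{i\theta}$ and $\theta'=k$, as a system of ordinary differential equations for $(z,\theta,k,k')$.
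Its solutions exist on all of $\R$, because $|z(s)|\le|z(0)|+|s|$.

If $z$ solves \eqref{P}, then $\bar z$ solves it with $-\omega$ in place of $\omega$, and for $a>0$ the curve $az$ solves it with $\eps a^{-4}$ in place of $\eps$.
The family \eqref{EQsoliton} has normal velocity $-\frac14(T-t)^{-3/4}\im(\mu z\bar\tau)$.
It therefore solves \eqref{CD} exactly when $z$ solves \eqref{P} with $\eps=\frac14$.
By scaling, it is enough to find closed solutions of \eqref{P} for any $\eps>0$.
We shall take $\eps$ small and $|k'|$ close to one at the inflection points.

When $\eps=0$ the solutions with $|k'|=1$ are clothoids.
They are described by the Fresnel integral, and we set
\[
F(s)=\int_0^s e^{it^2/2}\,dt,\qquad d=\sqrt{\pi/2}.
\]

\begin{lem}
\label{LMfresnel}
There is a real constant $b$ such that, for $\pm s\ge\frac12$,
\[
F(s)+\frac is F'(s) = \pm d\,e^{i\pi/4}+O(|s|^{-3}),\qquad
\int_0^s\im(F\overline{F'})\,dt = b-\log|s|+O(|s|^{-1}).
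\]
\end{lem}

The proof is in Appendix A.

\section{Estimates between inflection points}

We first record the state of a solution at a simple zero of $k$ in convenient variables.

\begin{defn}
Let $\sigma\in\{1,-1\}$ and $X=(Z,\vartheta,h)\in\C\times\R\times\R$.
A solution of \eqref{P} has an \emph{inflection point of sign $\sigma$ with data $X$} at $s_0$ if, at $s_0$,
\[
z=Z,\quad \theta=\vartheta,\quad k=0,\quad \sigma k'>0,\quad
\frac{(k')^2-1}{2\eps} = h-b+\frac{\sigma\pi\omega}4 .
\]
With such data we associate
\[
v=d\,e^{i(\vartheta+\sigma\pi/4)},\qquad P^\pm(X)=Z\pm v,\qquad E^\pm(X)=h\pm\sigma\im(\mu Z\bar v).
\]
\end{defn}

The dependence of $P^\pm$ and $E^\pm$ on $\sigma$ and $\omega$ is left implicit.
Every simple zero of $k$ has such data.
Conversely, if $h$ and $\omega$ are bounded and $\eps$ is small, the data determine a unique solution.
The points $P^\pm$ will be the centres of the coils after and before the inflection point, and $E^\pm$ will measure their sizes.
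Put
\[
N_\eps=\sqrt{\pi/\eps}\;e^{1/\eps}.
\]

\begin{thm}
\label{Tarc}
Let $M<\infty$ and let $\eps$ be sufficiently small, depending on $M$.
Suppose that a solution of \eqref{P} has an inflection point of sign $\sigma$ with data $X$ at $s=0$, and that $|Z|,|h|,|\omega|\le M$.
Then $k$ has a first positive zero, which is an inflection point of sign $-\sigma$.
Its data $\hat X=(\hat Z,\hat\vartheta,\hat h)$ depend continuously on $(X,\omega)$, and
\begin{gather*}
P^-(\hat X)=P^+(X)+o(1),\qquad E^-(\hat X)=E^+(X)+o(1),\\
\sigma(\hat\vartheta-\vartheta)=N_\eps\exp\big(2E^+(X)+o(1)\big)
\end{gather*}
as $\eps\rightarrow0$, uniformly in $X$ and $\omega$.
\end{thm}

The proof uses three quantities, defined wherever $k\ne0$:
\begin{equation}
c=z+\frac{i\tau}{k},\qquad
j=k'-\frac{\eps}{k}\re(\mu c\bar\tau),\qquad
\SE=\frac{j^2-1}{2\eps}+\log|k|.
\label{EQcjE}
\end{equation}
Here $c$ is the centre of curvature, $j$ is $k'$ with its leading oscillation removed, and $\SE$ is the corrected dissipation density.
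From $\tau'=ik\tau$ and \eqref{P} we find
\begin{equation}
c'=-\frac{ik'}{k^2}\,\tau,\qquad k''=\eps\im(\mu c\bar\tau)-\frac\eps k,
\label{EQc}
\end{equation}
and hence
\[
\Big(\frac1k\re(\mu c\bar\tau)\Big)'
 = -\frac{\omega k'}{k^3}+\im(\mu c\bar\tau)-\frac{k'}{k^2}\re(\mu c\bar\tau).
\]
The term $\im(\mu c\bar\tau)$ therefore cancels in $j'$, leaving
\begin{equation}
j'=-\frac\eps k\Big(1-\frac{\omega k'}{k^2}-\frac{k'}{k}\re(\mu c\bar\tau)\Big).
\label{EQj}
\end{equation}

We begin with a neighbourhood of an inflection point.

\begin{lem}
\label{LMnear}
Let $R\ge1$ and $|\omega|\le M$.
Suppose that a solution of \eqref{P} has an inflection point of sign $\sigma$ with data $X$ at $s=0$.
Then $k'=\sigma+o(1)$ on $[-2R,2R]$, and for $R/2\le\pm s\le2R$,
\[
|c(s)-P^\pm(X)|\le\frac CR+o(1),\qquad
|\SE(s)-E^\pm(X)|\le\frac{C(1+|Z|)}R+o(1).
\]
The constant $C$ depends only on $M$.
The terms $o(1)$ tend to zero as $\eps\rightarrow0$, uniformly when $R$ is fixed and $(Z,h)$ remains in a bounded set.
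\end{lem}
\begin{proof}
Let $y=e^{i\vartheta}F$ if $\sigma=1$ and $y=e^{i\vartheta}\bar F$ if $\sigma=-1$.
On $[-2R,2R]$ we have $k''=O(\eps)$, with a constant depending on $R$, $M$ and the bound for $Z$.
Thus
\[
k'=\sigma+o(1),\quad k=\sigma s+o(1),\quad \tau=y'+o(1),\quad z=Z+y+o(1).
\]
The estimate for $c$ now follows from Lemma \ref{LMfresnel}, which also gives $y(s)=\pm v+O(1/R)$.

Multiplying \eqref{P} by $k'/\eps$ and integrating, we obtain
\begin{align*}
\frac{k'(s)^2-k'(0)^2}{2\eps}
 &= \sigma\int_0^s\im\big(\mu(Z+y)\overline{y'}\big)\,dt+o(1)\\
 &= \sigma\im\big(\mu Z\,\overline{y(s)}\big)-\frac{\sigma\omega}2|y(s)|^2+\int_0^s\im(F\overline{F'})\,dt+o(1)\\
 &= \pm\sigma\im(\mu Z\bar v)-\frac{\sigma\pi\omega}4+b-\log|s|+O\Big(\frac{1+|Z|}R\Big)+o(1).
\end{align*}
We insert the value of $k'(0)$ and use $\log|k|=\log|s|+o(1)$.
This proves the estimate for $\SE$ with $k'$ in place of $j$.
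Replacing $k'$ by $j$ changes $\SE$ by $O(|c|/|k|)+o(1)$, which is an error of the stated size.
\end{proof}

The next lemma carries us through a coil.

\begin{lem}
\label{LMcoil}
For each $M$ there are constants $R_0$ and $C$ with the following property.
Let $\eps\le1$ and $|\omega|\le M$, and suppose that at a point $s_1$ the values $k_1,c_1,j_1,\SE_1$ of $k,c,j,\SE$ satisfy
\[
k_1\ge R_0,\qquad |c_1|\le M,\qquad \tfrac12\le j_1\le2 .
\]
Then there is an $s_2>s_1$ with $j(s_2)=-j_1$ such that
\[
k\ge k_1/3,\qquad |c-c_1|+|\SE-\SE_1|\le C/k_1\qquad\text{on }[s_1,s_2].
\]
Moreover, as $\eps\rightarrow0$,
\[
\theta(s_2)-\theta(s_1)=N_\eps\exp(2\SE_1)\big(1+O(1/k_1)+o(1)\big),
\]
uniformly under these hypotheses.
\end{lem}
\begin{proof}
Consider the maximal interval starting at $s_1$ on which
\[
k>0,\qquad |j|\le j_1,\qquad |c-c_1|\le1,\qquad |\SE-\SE_1|\le1 .
\]
On this interval the definition of $\SE$ gives
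\begin{equation}
k=k_1\exp\Big(\SE-\SE_1+\frac{j_1^2-j^2}{2\eps}\Big).
\label{EQk}
\end{equation}
So $k\ge k_1/3$, and $k$ is bounded above.
Also $|k'-j|\le C\eps/k$, and in particular $|k'|\le|j|+C\eps\le C$.
By \eqref{EQj},
\begin{equation}
j'=-\frac\eps k\Big(1+O\Big(\frac{|k'|}k\Big)\Big),
\label{EQj2}
\end{equation}
so that $j'\le-\eps/(2k)$ if $R_0$ is large.
The interval is therefore a non-degenerate compact interval $[s_1,s_2]$, and we may use $j$ as a parameter on it.

From \eqref{EQj2},
\[
\SE'=\frac{jj'}\eps+\frac{k'}k=\frac{k'-j}k+O\Big(\frac{|j||k'|}{k^2}\Big).
\]
Together with \eqref{EQc} this shows that $|\SE'|+|c'|\le C(|j|+\eps)/k^2$.
Changing variables and using \eqref{EQk}, we find
\[
\int_{s_1}^{s_2}\big(|\SE'|+|c'|\big)\,ds
 \le\frac C{k_1}\int_{-j_1}^{j_1}\Big(\frac{|j|}\eps+1\Big)\exp\Big(\frac{j^2-j_1^2}{2\eps}\Big)\,dj
 \le\frac C{k_1}(2+2j_1).
\]
For $R_0$ large the right hand side is less than one.
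The interval can then end only because $j(s_2)=-j_1$.

Finally, $k^2=\exp(2\SE+(1-j^2)/\eps)$, and so by \eqref{EQj2}
\[
\int_{s_1}^{s_2}k\,ds
 =\big(1+O(1/k_1)\big)\,\frac{\exp(2\SE_1+1/\eps)}{\eps}\int_{-j_1}^{j_1}e^{-j^2/\eps}\,dj .
\]
Since $j_1\ge\frac12$, the last integral is $\sqrt{\pi\eps}\,(1+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tarc}]
Complex conjugation replaces $(Z,\vartheta,h,\sigma,\omega)$ by $(\bar Z,-\vartheta,h,-\sigma,-\omega)$.
It conjugates $P^\pm$ and preserves $E^\pm$, so we may assume that $\sigma=1$.
Fix a large $R$.
Below, $C$ and $O(\cdot)$ depend only on $M$, while $C_R$, $O_R(\cdot)$ and $o(1)$ may also depend on $R$.

Put $s_1=R$.
By Lemma \ref{LMnear}, $k>0$ on $(0,s_1]$, and
\begin{gather*}
k_1=R+o(1),\qquad j_1=1+o(1),\\
|c_1-P^+(X)|+|\SE_1-E^+(X)|\le C/R+o(1).
\end{gather*}
In particular $c_1$ and $\SE_1$ are bounded independently of $R$ once $\eps$ is small.
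Lemma \ref{LMcoil} applies and provides a point $s_2$.
For $R$ large, \eqref{EQk} gives $\frac34R\le k(s_2)\le\frac54R$.
Furthermore
\[
j(s_2)^2=j_1^2=1+2\eps(\SE_1-\log k_1),
\]
so $k'(s_2)=-1+O_R(\eps)$.
We also have $|z(s_2)|\le|c(s_2)|+1/k(s_2)\le C$.

Equation \eqref{P} now shows that $k'=-1+O_R(\eps)$ on $[s_2,s_2+2R]$.
Hence $k$ has a first positive zero $\ell$, with $R/2\le\ell-s_2\le2R$.
It is an inflection point of sign $-1$, and its data satisfy $|\hat Z|+|\hat h|\le C_R$.
We apply Lemma \ref{LMnear} at $\ell$ and evaluate at $s_2$.
The first estimate gives
\[
|c(s_2)-P^-(\hat X)|\le C/R+o(1).
\]
It follows that $|\hat Z|\le C$ for small $\eps$, and the second estimate then gives
\[
|\SE(s_2)-E^-(\hat X)|\le C/R+o(1).
\]
On $[0,s_1]$ and $[s_2,\ell]$ the angle $\theta$ changes by at most $CR^2=o(N_\eps)$.

Combining these estimates with Lemma \ref{LMcoil}, we obtain the three asymptotic formulae with errors $O(1/R)+o(1)$.
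Neither $\ell$ nor $\hat X$ depends on $R$, so we may let $\eps\rightarrow0$ and then $R\rightarrow\infty$.

It remains to check continuity.
The zeros of $k$ at $0$ and $\ell$ are simple, and there are none in between.
Continuous dependence on initial values and parameters therefore shows that $\ell$ and $\hat X$ are continuous in $(X,\omega)$.
\end{proof}

\section{Closed profiles}

We look for a closed solution of \eqref{P} with six inflection points.
Indices $l$ are taken modulo six.
The $l$-th inflection point will have sign $\sigma_l=(-1)^l$ and data $X_l=(Z_l,\vartheta_l,h_l)$.
The rate of rotation $\omega$ is one of the unknowns.
To remove the invariance under rotations we keep $\vartheta_0$ fixed, so that
\[
\mathbf X=(X_0,\ldots,X_5,\omega)
\]
ranges over a space of real dimension $24$.

Theorem \ref{Tarc} suggests the following limit problem.
Given real numbers $E_l$, define a smooth map into $(\C\times\R\times\R)^6=\R^{24}$ by
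\[
\SF_0(\mathbf X)=\Big(P^+(X_{l-1})-P^-(X_l),\ E^+(X_{l-1})-E^-(X_l),\ E^+(X_{l-1})-E_l\Big)_{l}.
\]

\begin{prop}
\label{PNhexagon}
Let $\omega_*\in\R$ and set
\begin{equation}
E_0=E_1=0,\qquad E_2=E_5=\frac\pi2(\omega_*-\sqrt3),\qquad E_3=E_4=\pi\omega_* .
\label{EQEl}
\end{equation}
For a suitable $\vartheta_0$, the map $\SF_0$ has a zero $\mathbf X_*$ with $\omega=\omega_*$ at which its differential is invertible.
\end{prop}
\begin{proof}
For $P,Q\in\C$ put
\[
B(P,Q)=\im(P\bar Q)-\frac\omega2\big(|Q|^2-|P|^2\big).
\]
Then $B(Z-v,Z+v)=2\im(\mu Z\bar v)$, so that
\[
E^\pm(X)=h\pm\frac\sigma2B\big(P^-(X),P^+(X)\big).
\]
The pair $(P^-,P^+)$ can be any two points at distance $2d$, and it determines $Z$ and $e^{i\vartheta}$.
Writing $P_l=P^-(X_l)$, we see that the zeros of $\SF_0$ correspond to closed hexagons with
\begin{equation}
|P_{l+1}-P_l|=2d,\qquad \sigma_lB(P_l,P_{l+1})=E_{l+1}-E_l,
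\label{EQbalance}
\end{equation}
the remaining unknowns being given by $h_l=\frac12(E_l+E_{l+1})$.

We take $\omega=\omega_*$ and
\[
(P_0,\ldots,P_5)=d\,\big(-i,\ i,\ \sqrt3,\ -i,\ i,\ -\sqrt3\big).
\]
All six sides have length $2d$.
For $l=0,\ldots,5$ the values of $B(P_l,P_{l+1})$ are $d^2=\pi/2$ times
\[
0,\quad \sqrt3-\omega,\quad \sqrt3+\omega,\quad 0,\quad -\sqrt3-\omega,\quad -\sqrt3+\omega .
\]
Thus \eqref{EQbalance} holds with the numbers \eqref{EQEl}.
Choosing real values for the angles $\vartheta_l$ gives $\mathbf X_*$.

An element of the kernel of $D\SF_0(\mathbf X_*)$ induces variations $W_l=x_l+iy_l$ of the vertices and $\dot\omega$ of $\omega$ which solve the linearisation of \eqref{EQbalance}.
By homogeneity we may take $d=1$.
For each $l$ the linearised equations are
\begin{gather}
\re\big((W_{l+1}-W_l)(\bar P_{l+1}-\bar P_l)\big)=0,
\label{EQlinlength}\\
\im\big(W_l\bar P_{l+1}+P_l\bar W_{l+1}\big)-\omega\re\big(W_{l+1}\bar P_{l+1}-W_l\bar P_l\big)
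 =\frac{\dot\omega}2\big(|P_{l+1}|^2-|P_l|^2\big).
\label{EQlinB}
\end{gather}
For $l=1$ and $l=2$ they read
\begin{gather}
y_2=y_1+\sqrt3(x_2-x_1)=y_3+\sqrt3(x_3-x_2),
\label{EQlin1}\\
(\sqrt3+\omega)y_1+(1-\sqrt3\omega)x_2=\dot\omega,\qquad
(1+\sqrt3\omega)x_2+(\omega-\sqrt3)y_3=-\dot\omega .
\label{EQlin2}
\end{gather}
Our hexagon satisfies $P_{1-l}=-P_l$, and $B(-Q,-P)=-B(P,Q)$.
The space of solutions of \eqref{EQlinlength} and \eqref{EQlinB} is therefore invariant under the involution $(W_l,\dot\omega)\mapsto(-W_{1-l},\dot\omega)$.
We treat its two eigenspaces in turn.

Suppose first that $W_{1-l}=-W_l$.
Then \eqref{EQlinlength} for $l=0,3$ gives $y_1=y_3=0$.
From \eqref{EQlin2} we get $x_2=\dot\omega=0$, and \eqref{EQlin1} shows that $W_l=i\phi P_l$ with $\phi=y_2/\sqrt3$.
This is an infinitesimal rotation.

Suppose next that $W_{1-l}=W_l$ and $\dot\omega=0$.
Then \eqref{EQlinB} for $l=0,3$ gives $x_1=-\omega y_1$ and $x_3=-\omega y_3$.
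Substituting into \eqref{EQlin1} and using \eqref{EQlin2}, we arrive at
\[
\begin{pmatrix}
\sqrt3+\omega & 1-\sqrt3\omega & 0\\
0 & 1+\sqrt3\omega & \omega-\sqrt3\\
1+\sqrt3\omega & 2\sqrt3 & \sqrt3\omega-1
\end{pmatrix}
\begin{pmatrix} y_1\\ x_2\\ y_3\end{pmatrix}=0 .
\]
The determinant is $4\sqrt3(1+\omega^2)$.
Hence $y_1=x_2=y_3=0$, and every $W_l$ vanishes.

So $\dot\omega=0$ and the hexagon varies by a rotation.
As $\vartheta_0$ is fixed, this rotation is zero.
The variations of the $Z_l$ and $\vartheta_l$ then vanish, and the last component of $\SF_0$ shows that those of the $h_l$ vanish too.
\end{proof}

\begin{prop}
\label{PNclosed}
Let $m\in\Z$, $\omega_*\in\R$ and $\delta>0$.
For every sufficiently small $\eps>0$ there is an $\omega$ with $|\omega-\omega_*|<\delta$ for which \eqref{P} has a closed solution of rotation number $m$ with inflection points.
The total absolute curvature $\int|k|\,ds$ of these solutions tends to infinity as $\eps\rightarrow0$.
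\end{prop}
\begin{proof}
Take $E_l$ and $\mathbf X_*$ from Proposition \ref{PNhexagon}.
Choose an open ball $U$ about $\mathbf X_*$, of radius less than $\delta$, so small that $\mathbf X_*$ is the only zero of $\SF_0$ in $\bar U$.
Then $\deg(\SF_0,U,0)=\pm1$.
Define integers
\[
n_l=\Big\lfloor\frac{N_\eps\exp(2E_l)}{2\pi}\Big\rfloor\quad(l\ne1),\qquad n_1=n_0+m .
\]
By \eqref{EQEl} we have $2\pi n_l=N_\eps\exp(2E_l)+O(1)$ for every $l$, and $n_2=n_5$, $n_3=n_4$.

For $\mathbf X\in\bar U$, let $\hat X_l$ be the data at the end of the arc of Theorem \ref{Tarc} which starts from $X_l$ with sign $\sigma_l$.
Set
\[
\SF_\eps(\mathbf X)=\Big(P^-(\hat X_{l-1})-P^-(X_l),\ E^-(\hat X_{l-1})-E^-(X_l),\
 \frac12\log\frac{\sigma_{l-1}(\hat\vartheta_{l-1}-\vartheta_l)}{2\pi n_l}\Big)_l .
\]
By Theorem \ref{Tarc}, this map is well defined and continuous on $\bar U$ for small $\eps$.
It converges uniformly to $\SF_0$, since the angles $\vartheta_l$ are bounded and $N_\eps\rightarrow\infty$.
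Its degree is therefore $\pm1$ for small $\eps$, and it has a zero in $U$.

At this zero the third component gives
\[
\hat\vartheta_{l-1}=\vartheta_l+2\pi\sigma_{l-1}n_l .
\]
Both $\hat X_{l-1}$ and $X_l$ have sign $\sigma_l$, so they have the same vector $v$.
The first component then gives $\hat Z_{l-1}=Z_l$, and the second gives $\hat h_{l-1}=h_l$.
Thus $(z,\tau,k,k')$ has the same value at the end of each arc as at the start of the next.
The six arcs form a smooth closed solution of \eqref{P}.

Its rotation number is
\[
\frac1{2\pi}\sum_l(\hat\vartheta_{l-1}-\vartheta_{l-1})=n_1-n_2+n_3-n_4+n_5-n_0=m,
\]
and its total absolute curvature is $2\pi\sum_l n_l+O(1)$, which tends to infinity.
\end{proof}

\begin{rmk}
In this construction $n_3/n_1\rightarrow e^{2\pi\omega_*}$.
The rate of rotation is thus selected by the imbalance between the numbers of turns in two of the coils.
\end{rmk}

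\section{Blowup analysis and asymptotic behaviour}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Choose $\omega_*$ and $\delta$ with $(\omega_*-\delta,\omega_*+\delta)\subset I\setminus\{0\}$.
We rescale the curves of Proposition \ref{PNclosed} so that they solve \eqref{P} with $\eps=\frac14$.
As noted in Section 2, \eqref{EQsoliton} then solves \eqref{CD}.
Total absolute curvature is invariant under similarities, so infinitely many of these curves are pairwise non-similar.

Along \eqref{EQsoliton} the quantity $(T-t)^{1/4}\int k^2\,ds$ is constant, which gives \eqref{EQtypeI}.
Also
\[
(T-t)^{-1/4}\gamma(\cdot,t)=\exp\Big(-\frac{i\omega}4\log(T-t)\Big)\,z .
\]
Since $\omega\ne0$, the blowups about the origin are exactly the curves $e^{i\phi}z$.
Every other blowup is a translate of one of these.

It remains to show that no curve congruent to $z$ solves \eqref{EQshrinker}.
We prove more generally that $z$ satisfies no equation
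\begin{equation}
k''=\IP{az+w}{\nu}\qquad\text{with }a\in\R,\ w\in\C.
\label{EQhomothetic}
\end{equation}
Suppose it did, and put $\alpha=\frac\mu4-a$.
Subtracting \eqref{EQhomothetic} from \eqref{P} gives $\im((\alpha z-w)\bar\tau)=0$.
Differentiating,
\[
\im\alpha=k\re\big((\alpha z-w)\bar\tau\big).
\]
The right hand side vanishes at an inflection point, whereas $\im\alpha=-\omega/4\ne0$.
\end{proof}

To prove Theorem \ref{Tsd} we rotate a small copy of the soliton about a distant axis.
The resulting error decays exponentially in rescaled time, and we remove it with the usual Lyapunov-Perron argument.
Write $W^{p,2}$ for the Sobolev spaces on a circle, with norms $\vn{\cdot}_p$, and put
\[
\mathcal X=W^{1,2}(\R;W^{2,2})\cap L^2(\R;W^{6,2}),\qquad \mathcal Y=L^2(\R;W^{2,2}).
\]
The variable in $\R$ is denoted by $\rho$.
By the trace theorem, $\mathcal X$ embeds in the space of bounded continuous maps from $\R$ to $W^{4,2}$.
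The following lemma is proved in Appendix A.

\begin{lem}
\label{LMlinear}
Let $\SL$ be the sum of $-\partial_s^4$ and a differential operator of order at most three with smooth real coefficients on the circle.
For all but countably many $\delta\in\R$, the operator $\partial_\rho-\delta-\SL:\mathcal X\rightarrow\mathcal Y$ is an isomorphism.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Tsd}]
A curve $\gamma=x+ir$ with $r>0$ generates the hypersurface $f=(x,r\xi)$, $\xi\in S^{n-1}$, for which
\[
H=k-(n-1)\frac{\cos\theta}r,\qquad \Delta H=H_{ss}+(n-1)\frac{\sin\theta}rH_s .
\]
We put
\[
\rho=-\log(T-t),\qquad \eta=e^{-\mu\rho/4},\qquad \gamma=i+\eta\,\zeta(\cdot,\rho).
\]
In terms of the arclength, tangent, normal and curvature of $\zeta$, equation \eqref{SD} becomes
\begin{equation}
\begin{gathered}
\IP{\partial_\rho\zeta}{\nu}
 =\frac14\im(\mu\zeta\bar\tau)-\tilde H_{ss}-(n-1)\frac{\im(\eta\tau)}{1+\im(\eta\zeta)}\tilde H_s,\\
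\tilde H=k-(n-1)\frac{\re(\eta\tau)}{1+\im(\eta\zeta)} .
\end{gathered}
\label{EQrescaled}
\end{equation}
When $\eta=0$ the curve $z$ is a stationary solution, and the terms containing $\eta$ involve at most three derivatives of $\zeta$.

Write $\zeta=z+u\,\nu_z$ as a normal graph over $z$, and from now on let $s$ be the arclength of $z$.
Then \eqref{EQrescaled} takes the form
\begin{equation}
\partial_\rho u=\SL u+\SN(\eta,u),
\label{EQu}
\end{equation}
where $\SL$ is as in Lemma \ref{LMlinear} and
\[
\SN(\eta,u)=a_0(s,u,u_s)\,u_{ssss}+a_1(s,\eta,u,u_s,u_{ss},u_{sss}).
\]
The functions $a_0$ and $a_1$ are smooth when their arguments other than $s$ are small.
At $\eta=0$, $u=0$ both vanish, as do the first derivatives of $a_1$ in its last four arguments.
We have $W^{4,2}\subset C^3$, so the Moser estimates for products and compositions apply.
For $|\eta|$, $\vn u_4$ and $\vn{\tilde u}_4$ small they give $\vn{\SN(\eta,0)}_2\le C|\eta|$ and
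\begin{equation}
\begin{split}
\vn{\SN(\eta,u)-\SN(\eta,\tilde u)}_2
 &\le C\big(|\eta|+\vn u_4+\vn{\tilde u}_4\big)\vn{u-\tilde u}_6\\
 &\quad+C\big(\vn u_6+\vn{\tilde u}_6\big)\vn{u-\tilde u}_4 .
\end{split}
\label{EQmoser}
\end{equation}

Fix $\delta\in(0,\frac14)$ for which Lemma \ref{LMlinear} holds.
Let $\rho_0$ be large and let $\chi$ be the characteristic function of $[\rho_0,\infty)$.
On the unit ball of $\mathcal X$ consider the map
\[
\Phi(w)=(\partial_\rho-\delta-\SL)^{-1}\Big[\chi\,e^{\delta\rho}\,\SN\big(\eta,e^{-\delta\rho}w\big)\Big].
\]
Since $|\eta|=e^{-\rho/4}$, we have $\vn{\Phi(0)}_{\mathcal X}\le Ce^{-(1/4-\delta)\rho_0}$.
By \eqref{EQmoser} and the trace embedding, $\Phi$ has Lipschitz constant at most $Ce^{-\delta\rho_0}$.
For $\rho_0$ large it is a contraction of the unit ball, and so has a fixed point $w$.

The function $u=e^{-\delta\rho}w$ solves \eqref{EQu} for $\rho>\rho_0$, and $\vn u_4\le Ce^{-\delta\rho}$.
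Interior estimates for quasilinear parabolic equations show that $u$ is smooth, with all derivatives bounded for $\rho\ge\rho_0+1$.
By interpolation $u\rightarrow0$ in $C^\infty$.

Take $T=e^{-\rho_0-1}$, so that $t=0$ corresponds to $\rho=\rho_0+1$.
We have found a smooth solution of \eqref{SD} on $[0,T)$ whose generating curve satisfies
\[
\gamma(\cdot,t)=i+(T-t)^{(1-i\omega)/4}\big(z+o(1)\big)\qquad\text{in }C^\infty .
\]
The hypersurfaces therefore converge to $\{0\}\times S^{n-1}$.
One principal curvature is the curvature of $\gamma$, and the others remain bounded.
This gives the stated bounds for $\max|A|$.

Rescale by $(T-t)^{-1/4}$ about a point of the limiting sphere.
Along any sequence of times for which $\eta/|\eta|\rightarrow e^{i\phi}$, the hypersurfaces converge locally smoothly to $e^{i\phi}z\times\R^{n-1}$.
Every sequence has such a subsequence, and every $\phi$ occurs because $\omega\ne0$.
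If one of these cylinders shrank homothetically, then $z$ would satisfy an equation of the form \eqref{EQhomothetic}, which we have excluded.
\end{proof}

\appendix
\section{Selected proofs}

For completeness we prove the two standard lemmas used above.

\begin{proof}[Proof of Lemma \ref{LMfresnel}]
Since $F$ is odd, it suffices to consider $s\ge\frac12$.
The classical value of the Fresnel integral is $F(\infty)=d\,e^{i\pi/4}$.
Integration by parts gives
\[
F(\infty)-F(s)=\frac is\,e^{is^2/2}-i\int_s^\infty t^{-2}e^{it^2/2}\,dt,
\]
and a second integration by parts shows that the last integral is $O(s^{-3})$.
This is the first claim.
It implies
\[
\im(F\overline{F'})=\im\big(F(\infty)\overline{F'}\big)-\frac1s+O(s^{-3}).
\]
The first term on the right is the derivative of $\im(F(\infty)\bar F)$, which is $O(1/s)$.
The second claim follows on integrating.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LMlinear}]
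Fix $\delta$ and let $\lambda=-\delta+i\xi$.
Expanding in Fourier series, we see that for large $|\xi|$ the operator $\lambda+\partial_s^4:W^{6,2}\rightarrow W^{2,2}$ is invertible, with
\[
(1+|\xi|)\vn w_2+\vn w_6\le C\vn{(\lambda+\partial_s^4)w}_2 .
\]
By interpolation, $\vn w_5$ is at most $C|\xi|^{-1/4}$ times the left hand side.
For large $|\xi|$ we may therefore absorb the terms of lower order, and $\lambda-\SL$ is invertible with the same estimate.

In particular $\SL$ has compact resolvent, so its spectrum is countable.
If $-\delta$ is not the real part of a point of the spectrum, then by continuity the estimate for $\lambda-\SL$ holds for all $\xi\in\R$.
The lemma follows by taking the Fourier transform in $\rho$ and applying Plancherel's theorem.
\end{proof}

\end{document}
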